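# Long cycles in essentially 4-connected triangulations, and Hamiltonicity with four separating triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G be an essentially 4-connected planar triangulation with n vertices, t ≥ 3 of which have degree 3. We prove that G has a cycle of length at least n − ⌊(t−3)/2⌋. This is sharp for every even t and within one of optimal for odd t. Our results imply the bound 2(n+4)/3 of Fabrici, Harant, Mohr and Schmidt. We also prove that every planar triangulation with at most four separating triangles is Hamiltonian.

## 1. Introduction

A *triangulation* is a simple maximal planar graph. A 3-connected graph is *essentially 4-connected* if deleting any 3-cut leaves at most one component with more than one vertex.

**Known results.** Fabrici, Harant, Mohr and Schmidt [3] proved that an essentially 4-connected triangulation on n ≥ 8 vertices has circumference at least 2(n+4)/3. Wigal and Yu [9], and Kessler and Schmidt [6], proved the bound ⌊2(n+4)/3⌋ for essentially 4-connected planar graphs. As functions of n alone these bounds are sharp [4].

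Whitney [8] proved that triangulations without separating triangles are Hamiltonian. Cutting a triangulation along all its separating triangles produces *pieces*, which form its *decomposition tree*. Jackson and Yu [5] proved Hamiltonicity when this tree has maximum degree at most 3, and in particular when there are at most three separating triangles. Brinkmann and Zamfirescu [2] extended the latter statement to 3-connected planar graphs with at most three 3-cuts. There are non-Hamiltonian triangulations with six separating triangles, and the cases of four and five were left open [1, 2]; see also the survey [7].

For an essentially 4-connected triangulation with t ≥ 3 vertices of degree 3, these results give circumference at least max{2(n+4)/3, n−t+3}. I know of no better previous bound.

**New results.**

**Theorem 1.** *Let G be an essentially 4-connected triangulation with n ≥ 6 vertices, exactly t of which have degree 3.*

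(a) *G has a cycle missing at most max{0, ⌊(t−3)/2⌋} vertices, all of degree 3.*

(b) *If t > 3(n−2)/5, then G has a cycle missing at most ⌊(t−4)/2⌋ vertices.*

(c) *G has two cycles that together contain all vertices, each containing every vertex of degree at least 4.*

(d) *For all t ≥ 4 and n ≥ 3t/2+4, there is such a graph G in which every cycle misses at least ⌊(t−4)/2⌋ vertices.*

In the range of (d), this determines the minimum circumference exactly when t is even or t > 3(n−2)/5, and to within one otherwise. Theorem 1 implies the theorem of [3] (see Section 6). For t = n/3, for example, it raises the known lower bound from 2n/3+3 to more than 5n/6.

**Theorem 2.** *Every triangulation with at most four separating triangles is Hamiltonian. More generally, so is every triangulation whose decomposition tree has maximum degree at most 4 and at most one vertex of degree 4.*

The case of five separating triangles remains open, as does the gap of one for odd t ≤ 3(n−2)/5.

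An *assignment* in a subgraph X of a plane graph is an injective map from some set of faces to E(X) that sends each face to one of its own edges. We say that X, and the edge in question, *serve* that face. An edge of X serving no face is *free*. Theorems 1 and 2 come from the following strengthening of Whitney's theorem.

**Theorem 3.** *Let T be a triangulation with at least four vertices and no separating triangle.*

(a) *Given t ≥ 3 faces, some Hamiltonian cycle serves at least (t+3)/2 of them.*

(b) *Given a face φ, there are two Hamiltonian cycles such that every face is served by at least one of them, while φ and its three neighbouring faces are served by both.*

The proofs are self-contained. Peeling off a boundary path is the classical method of Whitney, Tutte and Thomassen. Here it is applied to two paths at once, which share all the faces between them. The slices and the pinwheel in Lemma 4 were suggested by rectangular duals of triangulations.

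## 2. Definitions

A *disc* is a simple plane graph whose outer face is bounded by a cycle, its *boundary*, and whose inner faces are triangles. Its *faces* are its inner faces. It is *clean* if no triangle encloses a vertex. We write [x₁,…,x_k] for a disc with boundary x₁…x_k. A *chord* is an edge of the disc joining non-consecutive boundary vertices. The *apex* of a boundary edge is the third vertex of its face.

A clean quadrilateral with a chord consists of two faces. A clean quadrilateral without a chord is *proper*.

Let x, y, x′, y′ be boundary vertices of a disc.

- A *routing of type xy* is an x–y path whose inner vertices are exactly the interior vertices of the disc.
- A *routing of type xy+x′y′* consists of disjoint x–y and x′–y′ paths whose inner vertices partition the interior vertices.

Two subgraphs with assignments *cover* a set of faces if each of these faces is served by exactly one of them. The two subgraphs may share edges. A *(σ | τ)-cover* of a disc is a pair of routings, of types σ and τ, covering all its faces.

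## 3. Two paths covering a quadrilateral

Let F = [W,N,E,S] be a proper quadrilateral. Its *corners* NW, NE, SE, SW are the faces on its four boundary edges. For a boundary vertex o, let L_o be the path formed by the interior neighbours of o.

A *linkage* consists of a splitting of the corners into two pairs and, for each pair, a path joining the two apexes. Each path must have exactly the interior vertices of F as its vertex set, and the two paths must cover all non-corner faces. The linkage is *horizontal*, *vertical* or *crossing* according as NW is paired with NE, SW or SE.

**Lemma 4.** *Every proper quadrilateral has linkages of at least two of the three kinds. If L_W and L_E are disjoint and joined by an edge, it has a horizontal linkage.*

We prove this by induction on the number of vertices, together with Lemmas 5–7. For a given disc, those lemmas use Lemma 4 only for quadrilaterals with at most as many vertices. The proof of Lemma 4 uses them only for smaller discs.

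**Lemma 5.** *A clean quadrilateral [a,b,c,d] has an (ab | cd)-cover. If bd is not a chord, it also has an (ac | ac)-cover and an (ab | ad)-cover.*

*Proof.* If there is a chord, use single edges. Otherwise take a linkage and extend each end of each path by an edge of its corner, which then serves that corner. A non-crossing linkage extends to an (ab | cd)-cover. A linkage that does not pair the two corners at a extends to each of the other two covers. ∎

**Lemma 6.** *Let R = [o,l,p,q,l′] be a clean pentagon with no chord except possibly ll′. Let L be the path of neighbours of o.*

(a) *R has an (ll′ | ll′+pq)-cover.*

(b) *R has routings of types lq, l′p and lp+l′q.*

(c) *If L has at least two edges, some routing of type ll′ contains an edge of L.*

*Proof.* The apex c of pq is interior and is the only common neighbour of p and q. The quadrilaterals [p,x,y,q] enclosing c are nested. If there are any, let Q = [p,x,y,q] be the largest and delete its interior. In either case, contract pq to a vertex ∗, merging parallel edges. By the choice of Q, we obtain a clean quadrilateral R∗ = [o,l,∗,l′] without the chord o∗. Let P₁, P₂ be an (ll′ | ll′)-cover of R∗.

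(a) If Q does not exist, add the edge pq, serving pqc, to P₂. Otherwise the face ∗xy is served by xy, say in P₁. Take an (xy | pq)-cover of Q. Substitute its first path for xy in P₁, and add its second path to P₂.

(b) If ll′ is a chord, apply Lemma 5 to [l,p,q,l′] to get type lq. Otherwise R has no chord, and (a) applies with p in the role of o. Type l′p is symmetric.

For the last type, suppose first that Q exists. Delete xy from P₁, and add xp and a routing of type yq in Q. If Q does not exist, let x precede c on the neighbour path of ∗ from l to l′. One of P₁, P₂ contains xc; delete this edge and add xp and cq. In both cases we get two disjoint paths from {l,l′} to {p,q}. By planarity they join l to p and l′ to q.

(c) Suppose the first routing in (a) has no edge of L. Then P₂ serves all faces at o, so P₂ = L. Since L is induced and P₁ has the same vertices, P₁ = L. At most one edge was removed from P₁, a contradiction. ∎

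### Collapsing a fan

Consider a clean disc, or a plane triangulation without separating triangles. Let L be an induced path or cycle of consecutive neighbours of a vertex o. To *collapse* (o,L), contract o, L and the faces between them to one vertex K, and then do the following.

- **(R1)** For each maximal 2-cycle, delete its inside and identify its two edges.
- **(R2)** Delete the insides of the separating triangles (all of them, unless stated otherwise).

All these 2-cycles and triangles pass through K. Within each step their insides are nested or disjoint.

A *rung* is an original edge lg with l ∈ L and g neither equal nor adjacent to o. For surviving vertices g, g′ of this kind, undoing the contraction gives the following *cells*.

- An edge Kg comes from a single rung or from a *quadrilateral cell* [o,l,g,l′].
- A face Kgg′ comes from a *triangular cell*, which is an original face lgg′, or from a *pentagonal cell* [o,l,g,g′,l′]. The only possible chord of a pentagonal cell is ll′, because (R1) was done first.

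Consecutive cells share a rung. A sequence of consecutive cells is a *strip*. It runs from the L-end of its first rung to the L-end of its last rung. We allow the empty strip, consisting of one rung.

For a pentagonal cell, call the two routings of Lemma 6(a) *plain* and *full*, respectively. For a triangular cell, the plain routing is the vertex l. The full routing adds the edge gg′, serving the cell.

**Lifting.** Suppose two subgraphs avoiding K cover the faces Kgg′ of a strip. Each such face is necessarily served by gg′. In the subgraph serving it, replace gg′ by the full routing of its cell, and add the plain routing to the other subgraph. For each quadrilateral cell, give each subgraph one path of an (ll′ | ll′)-cover.

In each subgraph, this subdivides some edges and adds a disjoint path between the two ends of the strip. Each subgraph now contains all interior vertices of the cells, and together they cover all faces of the cells.

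**End cells.** Suppose oN is a boundary edge and L starts at its apex and leads away from N. Then the edge KN and its face KNg together come from a quadrilateral [o,N,g,l], the *end cell*. In our applications og is not an edge, so the end cell has an (lg | lo)-cover. In this cover, the edge at o serves the face on oN.

**Lemma 7.** *A clean pentagon [W,N,l′,w,l] with none of the chords Ww, Nw, Wl′ has a (Wl+l′w | ll′)-cover.*

*Proof.* Let L be the path of neighbours of W other than N, and collapse (W,L). We obtain a clean quadrilateral [K,N,l′,w] without the chord Nw, an end cell [W,N,g,l₀], and a strip from l₀ to l.

Take an (l′N | l′w)-cover of the quadrilateral. The face KNg can only be served by gN, so the first path ends with gN. Delete this edge, lift over the strip, and add an (l₀g | l₀W)-cover of the end cell. The first subgraph becomes a path from l′ through g and l₀ to l. The second becomes an l′–w path together with a path from W through l₀ to l. ∎

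### Proof of Lemma 4

**Step 1.** Suppose some z lies in L_W ∩ L_E. Take an (Nz | Nz)-cover of [N,W,z,E] and a (zS | zS)-cover of [z,W,S,E]. Their paths can be concatenated in two ways. The four edges at N and S serve the corners. Deleting these edges gives a vertical linkage and a crossing linkage.

**Step 2.** Suppose L_W ∩ L_E is empty. Collapse (W,L_W). We obtain a smaller proper quadrilateral F′ = [K,N,E,S], end cells [W,N,g,l] and [W,S,g′,l′], and a strip from l to l′.

By induction F′ has a horizontal or crossing linkage. Lift it over the strip. Extend the path belonging to the corner KN from g to l in the first end cell, along the strip to l′, and then to W in the second end cell. Extend the other path from g′ to l′, then to l, then to W. Finally delete the two edges at W.

This turns a horizontal linkage of F′ into a crossing linkage of F, and a crossing one into a horizontal one.

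If some v ∈ L_E has a neighbour in L_W, then v survives in F′, since it is adjacent to the two non-adjacent boundary vertices K and E. Step 1 gives a crossing linkage of F′, so F has a horizontal linkage. This proves the second assertion of the lemma.

Steps 1 and 2 show that F has a non-vertical linkage and, by symmetry, a non-horizontal one. It remains to find a non-crossing one.

**Step 3.** By Steps 1 and 2, we may assume that L_W and L_E are disjoint with no edge between them, and likewise L_N and L_S.

Rename the boundary o₁o₂o₃o₄, with indices modulo 4. Let c_i be the apex of o_{i−1}o_i, and put L_i = L_{o_i} − c_{i+1}. These four paths are disjoint. Collapse all four fans (o_i,L_i) simultaneously. The result is a smaller proper quadrilateral F′ = [K₁,K₂,K₃,K₄].

Let w_i be the apex of K_{i−1}K_i. This edge and its face come from a pentagon

[o_i, o_{i−1}, t_{i−1}, w_i, s_i], with s_i ∈ L_i and t_{i−1} ∈ L_{i−1}.

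The remaining cells at K_i form a strip from s_i to t_i. The vertex w_i is adjacent to no o_j. The vertex t_{i−1} differs from c_i, so it is not adjacent to o_i. Apply Lemma 7 and delete the edge at o_i, which serves the corner of F. We obtain two subgraphs covering the other faces of the pentagon:

- A_i, consisting of a c_i–s_i path and a t_{i−1}–w_i path;
- B_i, a t_{i−1}–s_i path.

By induction F′ has a non-crossing linkage. After rotating indices, its paths join w₁ to w₂ and w₃ to w₄. Lift it over the four strips. Add A₁, A₂, B₃, B₄ to the first subgraph and B₁, B₂, A₃, A₄ to the second. The first becomes a path visiting, in order,

c₁, s₁, t₁, w₂, w₁, t₄, s₄, t₃, s₃, t₂, s₂, c₂.

Symmetrically, the second becomes a c₃–c₄ path. They form a non-crossing linkage of F. ∎

## 4. Weighted discs

For a disc D, let D⁺ be the triangulation of the sphere obtained by joining a new vertex o to the whole boundary. The faces at o are the *rim faces*. A chord xy *separates* two faces of D⁺ if they lie on different sides of the triangle oxy.

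**Lemma 8.** *Let e₁, e₂ be distinct boundary edges of a clean disc D, and suppose every chord separates their rim faces. Then D has two Hamiltonian cycles, both containing e₁ and e₂ as free edges, that cover all faces of D⁺ except those two rim faces.*

*Proof.* Deleting e₁ = ab and e₂ = cd from the boundary leaves an a–d path and a b–c path, one of which may be trivial. Join a new vertex W to the first path and a new vertex E to the second. Add N adjacent to W, a, b, E, and S adjacent to W, d, c, E. The hypothesis on chords makes [W,N,E,S] proper.

By Lemma 4 it has a horizontal linkage, consisting of Hamiltonian a–b and d–c paths of D. The face Nab is served by ab, necessarily in the second path. Similarly, cd serves Sdc in the first. Add ab to the first path and cd to the second, and discard the faces Nab and Sdc. ∎

Now give the faces non-negative integer weights. A face or region is *positive* if its weight is positive. The *gain* of a subgraph with an assignment, over a given set of faces, is the weight served minus the weight not served. We use two facts repeatedly.

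- The gain has the same parity as the total weight.
- The two gains in a cover sum to zero, so one of them is non-negative.

**Weighted lifting.** When collapsing a fan, give the face Kgg′ the weight |γ|, where γ is the gain of the full routing of its cell. This weight has the parity of the cell's weight, and equals it for a triangular cell. If γ < 0, redefine the full routing as the plain routing plus the edge gg′. Now the full routing has gain |γ| and the plain routing has gain at least −|γ|.

To lift a single subgraph, use the full routing where Kgg′ is served and the plain routing elsewhere. In each quadrilateral cell use a routing of type ll′ with non-negative gain. Lifting then does not decrease the gain.

The next lemma, in the case of two faces of weight 1, is essentially the key result of Jackson and Yu [5].

**Lemma 9.** *Let ab be a boundary edge of a clean disc D. Weight D⁺ so that oab has weight 0. Suppose that there is a positive face f and that every chord separates f from oab. Then D has a Hamiltonian a–b path of gain at least 1.*

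*Proof.* We use induction on the number of vertices. Let C be the boundary.

**Case 1: D has a chord xy.** On the side containing ab, Lemma 8 gives a Hamiltonian cycle of non-negative gain with ab and xy free. On the other side, induction gives a Hamiltonian x–y path of gain at least 1. Substitute this path for xy and delete ab.

From now on D is chordless.

**Case 2: a positive face is incident with an edge e ≠ ab of C.** Apply Lemma 8 to ab and e. In a cycle not yet serving that face, let e serve it. The two gains now have positive sum. Delete ab from the better cycle.

We may now assume that |C| ≥ 4 and that all rim faces have weight 0. Let a′ be the other neighbour of a on C, and let L = C − a.

**Case 3: f lies in a quadrilateral Q = [o,l,w,l′] not containing a, where l, l′ ∈ L and w ∉ C.** Choose Q with as few vertices of C as possible and, subject to this, maximal. Then D₁ = Q − o is chordless. By Case 2, l and l′ are non-adjacent.

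Suppose {l,l′} = {b,a′}. The quadrilateral [a,b,w,a′] has a routing of type aw with non-negative gain. Append a Hamiltonian w–b path of D₁ with gain at least 1.

Otherwise replace D₁ in D by a single face lwl′. The new disc D₂ is chordless with boundary length at least 4, and it is clean by the maximality of Q. Apply Lemma 8 to D₂ with the edges ab and ll′. One cycle serves lwl′, by symmetry with the edge lw.

In this cycle, replace the subpath wll′ by a Hamiltonian w–l′ path of D₁ with gain at least 1. In the other cycle, replace ll′ by a routing of Q with non-negative gain. We obtain two Hamiltonian cycles of D with ab free, whose gains have positive sum. Delete ab from the better one.

**Case 4: none of the above.** Let m be the apex of aa′. Remove the zero-weight faces oab, oaa′ and aa′m from D⁺, leaving the disc [o,b,a,m,a′]. Collapse (o,L), applying (R2) only to triangles that do not contain f. Since Case 3 fails, f survives.

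The result is D′⁺, with K in the role of o, for a smaller clean disc D′ in which every chord separates f from the rim face Kam. Induction gives a Hamiltonian a–m path of D′ with gain at least 1. (If only K, a, m survive, then f = bam, and we use the edge am serving f.) Lift this path over the strip from b to a′, and add the edge ma′. ∎

Together with Lemma 8 for total weight 0, this gives the following.

**(†)** If D is clean and chordless, the total weight is s, and the rim face oab has weight 0, then D has a Hamiltonian a–b path of gain at least min{1,s}.

## 5. The main induction

**Proposition 10.** *Let D be a chordless disc with boundary C in which no triangle other than C encloses a vertex. Suppose the rim faces have weight 0 and the total weight is at least 2. Then D has a Hamiltonian cycle of gain at least 2 that contains a free edge of C.*

*Proof.* We use induction on the number of edges. The case of a single face is clear.

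First let D′ be any clean disc with fewer edges than D, with D′⁺ weighted arbitrarily with total weight at least 2. The following two statements hold.

**(I)** If D′ is chordless, it has a Hamiltonian cycle of gain at least 2 that serves a rim face.

If all rim faces have weight 0, this follows by induction. Otherwise let ab serve a positive rim face and apply (†) to the other weights.

**(II)** If D′ has a chord, and two positive faces are separated by every chord, then D′ has a Hamiltonian cycle of gain at least 2.

For this, apply Lemma 9 on both sides of a chord.

### Case A. No interior vertex has two non-adjacent neighbours on C

**A1. Some positive face acw has its edge ac on C.** The disc D − c is clean and chordless. Regard the faces at c other than acw as rim faces of D − c, and apply (†) to the edge aw. Close the path with wc, serving acw, and the free edge ca. The gain is at least 2.

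**A2. No positive face has an edge on C.** Then D ≠ K₄. Fix an edge ac of C, with apex w. The hypothesis of Case A implies that a and c have degree at least 4. Also D − a − c is a disc, and each of its chords pq bounds a proper quadrilateral [a,p,q,c] enclosing w, with p, q ∉ C.

These quadrilaterals are nested. Among them, let Q₁ = [a,p₁,q₁,c] be the smallest containing all positive faces, and let Q₀ = [a,p₀,q₀,c] be the largest of weight 0. Either may fail to exist. If both exist, they differ, and by symmetry we assume p₀ ≠ p₁.

Construct D′ as follows.

1. If Q₁ exists, delete everything outside it.
2. If Q₀ exists, replace its interior by the diagonal cp₀, give the two new faces weight 0, and let w now denote p₀.
3. Let auw and cwu′ be the two faces next to acw. Delete all edges at a and c except au, aw, ac, cw and cu′. The faces destroyed in this step become rim faces and keep their weights.

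The disc D′ is clean and has fewer edges than D. Its total weight is unchanged. Its chords are among the nested chords above, and each has positive weight on both sides, by the choice of Q₀ and Q₁. Hence (I) or (II) gives a Hamiltonian cycle of gain at least 2.

If this cycle avoids ac, it contains uawcu′; replace that subpath by uacwu′. In either case, let the edge at a other than ac serve auw, and the edge at c other than ac serve cwu′. No other positive face of D′⁺ is incident with a or c. So the gain has not decreased, and ac is free.

If Q₀ exists, replace the cycle edge cw or cu′ by a routing of Q₀ with the same ends. If Q₁ exists, replace ac by a routing of the zero-weight pentagon [o,a,p₁,q₁,c] outside Q₁. By Lemma 6(c), this routing can be chosen to contain an edge of C. The resulting cycle is as required.

### Case B. Some interior vertex has two non-adjacent neighbours on C

Now |C| ≥ 4, so D is clean. If the total weight is even, (†) and parity suffice. If there are at most two positive faces, apply (†) with weight 1 on each; the path then serves all of them. In both situations the closing edge is free. So assume that **the total weight is odd and there are at least three positive faces.**

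The edges from an interior vertex w to C, if there are at least two, divide D⁺ into quadrilaterals [o,l,w,l′]. Call these the *sectors* of w.

**B1. Some w with two non-adjacent neighbours on C has at least two positive sectors.**

We choose a union Q = [o,l,w,l′] of consecutive sectors with three properties: its weight is even, its first and last sectors are positive, and the complementary quadrilateral Q′ is proper.

If a sector has even positive weight, take that sector. Its complement is proper by the assumption on the neighbours of w. Otherwise at least three sectors are odd and the rest have weight 0. Take two cyclically consecutive odd sectors and the zero-weight sectors between them. If the complement had just two faces for every such choice, C would be a triangle.

In a (wl | wl′)-cover of Q′, one path has non-negative gain, say the w–l path. Its edge at l serves the corner on ol, which is a rim face of weight 0. So this edge lies on C and may be declared free.

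The chords of Q − o all join w to C. They separate the rim face on wl from the sector at l′. Lemma 9 gives a Hamiltonian w–l path of Q − o with gain at least 1, and hence at least 2 by parity. The union of the two paths is the required cycle.

**B2. Case B1 does not apply.**

*It suffices to find any Hamiltonian cycle of gain at least 2.* Indeed, there is a proper quadrilateral Q = [o,l,w,l′] of weight 0 with l, l′ non-adjacent. A Hamiltonian cycle traverses its interior in one or two paths with ends in {l,w,l′}. If there are two, one has ends l,w or w,l′, and we replace it by the edge between its ends. Replace the remaining path by a routing of Q of the same type containing an edge of C. Lemma 5 supplies one, since the corners at o are served by edges of C. The gain is unchanged, and that edge can be left free.

If a positive face has an edge on C, let this edge serve it and apply (†) to the other weights. So assume there is no such face. Then, for every interior vertex with at least two neighbours on C, all positive faces lie in one sector.

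Take a positive face f₀ as the outer face of D⁺. Collapse (o,C), at first performing only (R1). All positive faces survive, and all quadrilateral cells have weight 0. We obtain B⁺ for a clean disc B, whose rim faces are original faces of D. Below we also perform some instances of (R2).

Call a boundary edge gg′ of the resulting disc *open* if its cell is either a pentagon of weight 0, or a triangle sharing a rung with a non-triangular cell of weight 0.

**(III)** A Hamiltonian cycle of the resulting disc that serves the rim face of an open edge gg′ yields a Hamiltonian cycle of D with at least the same gain.

For a pentagonal cell, replace gg′ by a routing of type lg+l′g′ and lift over the strip of all other cells. For a triangular cell lgg′, say the neighbouring cell shares the rung lg′ and runs from l to l′. Delete gg′. Add gl, serving lgg′, and a routing of type l′g′ in that neighbouring cell. Then lift over the remaining cells. The routings exist by Lemmas 5 and 6(b). This proves (III).

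**B2a. Some chord xy of B separates two positive faces.**

One side of Kxy has odd weight. Choose a positive face f on the other side.

Some boundary vertex g ∉ {x,y} on the odd side has a quadrilateral cell. Otherwise the rim faces on that side would be consecutive triangular cells with a common vertex l ∈ C, and lxy would be a separating triangle of D⁺.

Take a boundary edge gg′, and regard Kgg′ as the outer face. Apply (R2) to the triangles not containing f. The edge gg′ is open, xy remains a chord, and every chord now separates Kgg′ from f.

On the odd side, apply Lemma 8 to gg′ and xy. Choose the cycle with non-negative gain, and let gg′ serve its rim face. The weight of this side is still odd, so the gain is at least 1. On the other side, Lemma 9 gives a Hamiltonian x–y path of gain at least 1. Substitute it for xy and apply (III).

**B2b. No chord of B separates two positive faces.**

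Perform all of (R2), with outer face f₀. We obtain a clean chordless disc Λ, and all non-triangular cells have weight 0. If no two consecutive cells are triangular, every boundary edge of Λ is open. Then (I) and (III) finish the proof.

Otherwise take a maximal run of at least two consecutive triangular cells. They share a vertex x ∈ C. Let xu and xu′ be the first and last rungs of the run. The vertices u and u′ are distinct, because the cells go all the way around C. They are non-adjacent, because a triangle xuu′ would be separating.

Form D′ from Λ and these triangles by adding a vertex z adjacent to u, x and u′. Give all faces at z weight 0. The disc D′ is clean and chordless, and its total weight is unchanged. It has fewer edges than D, since it has three new edges and none of the edges of C. By (I), it has a Hamiltonian cycle of gain at least 2.

The cells immediately before and after the run are distinct and non-triangular. Say the first runs from l to x and the second from x to l′. By Lemmas 5 and 6, the first has routings of types lu and lx, and the second has routings of types l′x and l′u′.

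The cycle neighbours of z are (u,x), (x,u′) or (u,u′). Delete z. Join its first neighbour to l by a routing of the first cell, and its second neighbour to l′ by a routing of the second cell. Lift over the remaining strip, from l′ to l. This gives a Hamiltonian cycle of D with gain at least 2. ∎

## 6. Proofs of the theorems

**Proof of Theorem 3.** (a) Give the prescribed faces weight 1 and the others weight 0. Make one prescribed face the outer face, and apply Proposition 10 to the inner faces. Let the free boundary edge serve the outer face. The total gain is at least 3, so at least (t+3)/2 prescribed faces are served.

(b) Let φ = abc, and let abd be the other face on ab. Take a (cd | cd)-cover of the quadrilateral [a,c,b,d] = T − ab. Its faces α on ac and β on bc are served by edges at c, and hence by different paths.

Close the path serving α with cbad, letting cb, ba and ad serve β, φ and abd, respectively. Close the other path with cabd, serving α, φ and abd. ∎

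**Proof of Theorem 1.** The vertices of degree 3 are pairwise non-adjacent. Deleting them leaves a triangulation T on m = n − t ≥ 4 vertices. A separating triangle of T would have a vertex of G-degree at least 4 on each side, contradicting essential 4-connectivity.

Mark the t faces of T that contained deleted vertices. Whenever a Hamiltonian cycle of T serves a marked face, its deleted vertex can be inserted into the serving edge. Thus Theorem 3(a) gives (a); for t < 3, first mark additional faces. Theorem 3(b) gives (c).

For (b), let u = 2m − 4 − t be the number of unmarked faces. The hypothesis is equivalent to 4u < 2m − 4. Hence some face and its three neighbours are all marked. By Theorem 3(b), some Hamiltonian cycle serves at least (t+4)/2 marked faces.

For (d), we adapt the examples of [4]. First let t be even. Take the double wheel with a rim of length n − t − 2 ≥ t/2 + 2. Insert a vertex of degree 3 into each of the t faces on t/2 consecutive rim edges. The result is essentially 4-connected.

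Deleting the ends of these rim edges and the two hubs removes t/2 + 3 vertices and leaves t + 1 components. Every cycle therefore misses at least t/2 − 2 vertices. For odd t, take the example for (n−1, t−1) and insert a vertex into one more face of the double wheel. The same count gives (t−5)/2 missed vertices. ∎

**Recovering the theorem of [3].** Let n ≥ 8. We need a cycle missing at most (n−8)/3 vertices. Since u = 2n − 4 − 3t ≥ 0, we have

(n−8)/3 = (t−4)/2 + u/6.

Part (a) suffices if t is even or u ≥ 3. In the remaining case u = 1, so t ≥ 5 and 4u < 2m − 4, and part (b) applies.

**Proof of Theorem 2.** Root the decomposition tree at a piece of maximum degree. We claim that, for every separating triangle abc and each of its edges ab, there is an a–b path whose inner vertices are exactly the vertices on the side of abc away from the root.

Use induction from the leaves. Let P be the piece immediately beyond abc. The disc P − c is clean and chordless, and (P − c)⁺ = P. At most two other faces of P are separating triangles of the original graph. Give those weight 1 and all other faces weight 0. By (†), a Hamiltonian a–b path of P − c serves all faces of weight 1. Replace the serving edges by the paths given by induction. This proves the claim.

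The root piece has at most four faces that are separating triangles. By Theorem 3(a), prescribing additional faces if there are fewer than three, one of its Hamiltonian cycles serves all of them. Replace the serving edges by the paths from the claim. ∎
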